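# A short proof of the isomorphism theorem for twisted Hilbert loop algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marquis and Neeb proved that every affinisation of an infinite-dimensional simple Hilbert–Lie algebra is isomorphic to a slanted standard one, by an explicit map fixing a Cartan subalgebra pointwise. Their proof brings the twisting operator to normal form and then builds a Cartan subalgebra, in four separate cases. We choose the Cartan subalgebra first. Its maximality gives two short lemmas, valid in all four cases at once, which replace the normal forms. The proof also shows that the Cartan subalgebra can be prescribed.

## 1. Introduction

**Previous results.** Yoshii [Y] classified the locally affine root systems, and Morita and Yoshii [MY] classified the locally affine Lie algebras. There are seven types of infinite rank. Neeb [N] realised them by seven *standard* affinisations of simple Hilbert–Lie algebras $\mathfrak k$.

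For an arbitrary twist $\varphi$ of finite order, Marquis and Neeb [MN, Theorem A] constructed an explicit isomorphism onto a slanted standard affinisation. This explicit form is what their work on positive energy representations [MN2] needs, and the classifications do not supply it. To my knowledge, theirs is the only proof in the literature.

The main task is to factor $\varphi=\phi_1\psi$, with $\psi$ trivial or standard, compatibly with a Cartan subalgebra. In [MN, §§5–6] this is done as follows.

1. The automorphism $\varphi$ is lifted to an operator $A$ of finite order.
2. A normal form for $A$ is found separately in the complex unitary, quaternionic, real and antiunitary cases. The last case uses a structure theorem for antiunitary operators (compare [W]).
3. In each case a Cartan subalgebra and a one-parameter group are written down in coordinates, and their compatibility and maximality properties are checked.

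**What is new.** We need none of these three steps. We take *any* maximal abelian subalgebra $\mathfrak t_0$ of $\mathfrak k^\varphi$ and decompose the underlying Hilbert space under $\mathfrak t_0$. Maximality forces two things.

- On each nonzero weight block, $A$ (or $A^2$, if $A$ is antilinear) is a rotation (Lemma 1).
- The common kernel of $\mathfrak t_0$ has real dimension at most two (Lemma 2).

Undoing the rotations leaves the identity or a standard involution. The compatibility with $\mathfrak t_0$ is then automatic.

The result is slightly stronger than [MN, Theorem A], which produces one particular $\mathfrak t_0$. Different choices of $\mathfrak t_0$ need not be conjugate (see §5).

**Borrowed ideas.** Starting from a Cartan subalgebra of the fixed algebra is classical in finite dimensions [K, Ch. 8]. For $\varphi=\mathrm{id}$ over $\mathbb R$, the weight decomposition and a bound on the common kernel appear in [N, Example 1.13]. The gauge transformation in §4 is the classical one [K, Ch. 8], [PS, §3.7], also used in [MN, §4]. We verify it in full.

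Sections 3 and 4 contain the whole proof. Section 5 is a complement which reads off the type.

## 2. Definitions and statement

As in [MN], simple Hilbert–Lie algebras are infinite-dimensional. Apart from the spectral theorem for compact operators, we use only the following description of them and their automorphisms. It is also the starting point of [MN].

**Background** (Schue [S]; Neeb [N, §1 and Theorem 1.15]). *Every such algebra is isomorphic to the algebra $\mathfrak k=\mathfrak u_2(H)$ of skew-adjoint Hilbert–Schmidt operators on an infinite-dimensional Hilbert space $H$ over $\mathbb K\in\{\mathbb R,\mathbb C,\mathbb H\}$, with the real Hilbert–Schmidt scalar product. Every automorphism of $\mathfrak k$ has the form $\operatorname{Ad}A\colon x\mapsto AxA^{-1}$, where $A$ is unitary, or $\mathbb K=\mathbb C$ and $A$ is antiunitary.*

Scalars act on $H$ from the right. The $\mathbb K$-valued inner product $(\cdot|\cdot)$ of $H$ is linear in the second variable. We write $\langle\cdot,\cdot\rangle$ for the scalar product of $\mathfrak k$ and for its hermitian extension to $\mathfrak k_{\mathbb C}$.

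The three **standard** automorphisms [N, Examples 2.8–2.10] are the involutions $\operatorname{Ad}B$, where

- $\mathbb K=\mathbb R$ and $B$ is the orthogonal reflection in a hyperplane; or
- $\mathbb K=\mathbb C$ and $B$ is antiunitary with $B^2=-1$; or
- $\mathbb K=\mathbb C$ and $B$ is antiunitary with $B^2=1$.

Their usual matrix forms appear in §5.

**Affinisations.** Let $\varphi\in\operatorname{Aut}(\mathfrak k)$ have finite order $N$. Let $\mathfrak t_0$ be a maximal abelian subalgebra of $\mathfrak k^\varphi$; one exists by Zorn's lemma. Let $i\mathfrak t_0^*$ be the space of linear functionals on $(\mathfrak t_0)_{\mathbb C}$ that are real on $i\mathfrak t_0$. As in [MN], they need not be continuous. For a continuous $\alpha\in i\mathfrak t_0^*$, define $\alpha^\sharp\in i\mathfrak t_0$ by $\langle h,\alpha^\sharp\rangle=\alpha(h)$.

The space $\mathfrak k_{\mathbb C}$ is the Hilbert sum of its $\mathfrak t_0$-weight spaces $\mathfrak k_{\mathbb C}^\alpha$, where $\alpha=0$ is allowed. For $\nu\in i\mathfrak t_0^*$, let $\overline D_\nu$ be the derivation acting on $\mathfrak k_{\mathbb C}^\alpha$ by the scalar $i\nu(\alpha^\sharp)$. Put
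$$
\mathcal L_\varphi=\{\xi\in C^\infty(\mathbb R,\mathfrak k):\xi(t+2\pi)=\varphi^{-1}\xi(t)\},
$$
$$
\langle\xi,\eta\rangle=\frac1{2\pi}\int_0^{2\pi}\langle\xi(t),\eta(t)\rangle\,dt,\qquad D_\nu\xi=\xi'+\overline D_\nu\xi .
$$
The affinisation $\widehat{\mathcal L}^\nu_\varphi$ is $\mathbb R\oplus\mathcal L_\varphi\oplus\mathbb R$ with the bracket
$$
[(z_1,\xi_1,s_1),(z_2,\xi_2,s_2)]=\big(\langle D_\nu\xi_1,\xi_2\rangle,\ [\xi_1,\xi_2]+s_1D_\nu\xi_2-s_2D_\nu\xi_1,\ 0\big).
$$

If the numbers $\nu(\alpha^\sharp)$ are unbounded, then $\overline D_\nu$ is not defined on all of $\mathfrak k$. For such $\nu$, we read $\mathcal L_\varphi$ as its subalgebra of finite sums of loops $e^{irt}x$, with $r\in\mathbb R$ and $x$ a weight vector. The proof covers this case too.

**Roots.** Put $\mathfrak t_0^e=\mathbb R\oplus\mathfrak t_0\oplus\mathbb R$. A nonzero loop $e^{int/N}x\in(\mathcal L_\varphi)_{\mathbb C}$, with $n\in\mathbb Z$ and $x\in\mathfrak k^\alpha_{\mathbb C}$, has $\mathfrak t_0^e$-weight
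$$
(z,h,s)\longmapsto \alpha(h)+is\big(n/N+\nu(\alpha^\sharp)\big).
$$
This weight is labelled $(\alpha,n)$. The *compact roots* are those with $\alpha\ne0$. They form the locally affine root system $\Delta(\widehat{\mathcal L}^\nu_\varphi,\mathfrak t_0^e)_c$, with bilinear form $((\alpha,n),(\beta,m))=\langle\alpha^\sharp,\beta^\sharp\rangle$.

The coroot $\check a\in i\mathfrak t_0^e$ of a compact root $a$ is the unique element of the bracket of the root spaces of $a$ and $-a$ with $a(\check a)=2$. The Weyl group is the subgroup of $\mathrm{GL}(\mathfrak t_0^e)$ generated by the reflections $y\mapsto y-a(y)\check a$.

**Theorem.** *Let $\varphi\in\operatorname{Aut}(\mathfrak k)$ have finite order $N$, and let $\mathfrak t_0$ be any maximal abelian subalgebra of $\mathfrak k^\varphi$. Then there exist*

- *an automorphism $\psi$, of order $N_\psi\in\{1,2\}$, which is the identity or standard;*
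- *a smooth one-parameter group $(\phi_t)_{t\in\mathbb R}$ of automorphisms commuting with $\varphi$, such that $\varphi=\phi_1\psi$;*
- *a maximal abelian subalgebra $\mathfrak t$ of $\mathfrak k$ with $\mathfrak t^\varphi=\mathfrak t^\psi=\mathfrak t_0$;*
- *a functional $\mu\in i\mathfrak t_0^*$;*

*such that $\mathfrak t_0$ is also maximal abelian in $\mathfrak k^\psi$, and the following hold for every $\nu\in i\mathfrak t_0^*$.*

*(i) The map*
$$
\widehat\Phi\colon\widehat{\mathcal L}^\nu_\varphi\to\widehat{\mathcal L}^{\mu+\nu}_\psi,\qquad (z,\xi(t),s)\mapsto\big(z,\phi_{t/2\pi}(\xi(t)),s\big)
$$
*is an isomorphism of Lie algebras fixing $\mathfrak t_0^e$ pointwise.*

*(ii) It induces the isomorphism of locally affine root systems*
$$
\Delta(\widehat{\mathcal L}^\nu_\varphi,\mathfrak t_0^e)_c\to\Delta(\widehat{\mathcal L}^{\mu+\nu}_\psi,\mathfrak t_0^e)_c,\qquad(\alpha,n)\mapsto\Big(\alpha,\ N_\psi\big(\tfrac nN-\mu(\alpha^\sharp)\big)\Big).
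$$

*(iii) The Weyl groups of the two algebras with respect to $\mathfrak t_0^e$ coincide.*

The statement in the arXiv version of [MN] prints $\phi_t$ in (i). The proof there uses $\phi_{t/2\pi}$, as the normalisation $\varphi=\phi_1\psi$ requires.

## 3. Factoring the automorphism

Write $\varphi=\operatorname{Ad}A$. Regard $H$ as a real Hilbert space with scalar product $\operatorname{Re}(\cdot|\cdot)$. In every case $A$ is then an orthogonal operator commuting with $\mathfrak t_0$.

The elements of $\mathfrak t_0$ are commuting compact skew operators. By the spectral theorem, $H\otimes_{\mathbb R}\mathbb C$ is the Hilbert sum of their joint eigenspaces $H^\beta$. The weights $\beta\in i\mathfrak t_0^*$ are continuous, and $H^\beta$ is finite-dimensional for $\beta\neq0$. Complex conjugation exchanges $H^\beta$ and $H^{-\beta}$, so we may list the nonzero weights without repetition as $\pm\epsilon_j$, $j\in J$.

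Let $I_j$ act by $\pm i$ on $H^{\pm\epsilon_j}$ and by $0$ on the other weight spaces. It commutes with complex conjugation, so it is a skew operator on $H$. Its range $V_j\subseteq H$ is finite-dimensional, and $I_j^2=-1$ on $V_j$. With $F$ the common kernel of $\mathfrak t_0$, we obtain an orthogonal decomposition
$$
H=F\oplus\widehat{\bigoplus}_{j\in J}V_j .
$$

We use three immediate facts.

**(a)** Each element of $\mathfrak t_0$ vanishes on $F$ and is a real multiple of $I_j$ on $V_j$.

**(b)** A bounded $\mathbb R$-linear operator commuting with $\mathfrak t_0$ preserves every $H^\beta$. Hence it preserves $F$ and every $V_j$, and it commutes with every $I_j$.

**(c)** An element of $\mathfrak k$ commuting with $A$ and with $\mathfrak t_0$ lies in $\mathfrak t_0$. This is the maximality of $\mathfrak t_0$.

Fact (b) applies to $A$ and to multiplication by scalars. So $F$ and the $V_j$ are $A$-invariant $\mathbb K$-subspaces, and the $I_j$ are $\mathbb K$-linear and commute with $A$.

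**Lemma 1.** *A $\mathbb K$-linear operator $T$ on $V_j$ that commutes with $A$ and $I_j$ has the form $a+bI_j$ with $a,b\in\mathbb R$. In particular, if $T$ is orthogonal, then $T=e^{\theta I_j}$ with $|\theta|\le\pi$.*

*Proof.* The adjoint $T^*$ also commutes with $A$ and $I_j$. Extend the skew operators $T-T^*$ and $I_j(T+T^*)$ by zero on $V_j^\perp$. They lie in $\mathfrak k$ and commute with $A$ and, by (a), with $\mathfrak t_0$. By (c) and (a), they are real multiples of $I_j$, say $2bI_j$ and $2aI_j$. Hence $T=a+bI_j$. If $T$ is orthogonal, then $a^2+b^2=1$. ∎

**Lemma 2.** *We have $\dim_{\mathbb R}F\le2$. If equality holds, then $A|_F$ has eigenvalues $1$ and $-1$. In particular, $A^2=1$ on $F$.*

*Proof.* We first show that $F$ contains no real plane on which $A$ acts as a rotation. For $e,f\in H$, define $e\wedge f\in\mathfrak k$ by
$$
(e\wedge f)v=f\,(e|v)-e\,(f|v).
$$
This expression is $\mathbb R$-bilinear and alternating in $(e,f)$. Moreover $\varphi(e\wedge f)=Ae\wedge Af$, whether $A$ is unitary or antiunitary.

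Suppose that $e,f\in F$ form a real orthonormal basis of such a plane. A rotation has determinant $1$, so $\varphi(e\wedge f)=e\wedge f$. The operator $e\wedge f$ maps into $F$ and kills $F^\perp$, so it commutes with $\mathfrak t_0$. By (c) and (a), it vanishes on $F$. But $q=(f|e)$ has real part zero, so
$$
\big(f\,\big|\,(e\wedge f)e\big)=1-q^2=1+|q|^2\neq0 .
$$
This is a contradiction.

Next, every $v\in F$ lies in the range of some $x\in\mathfrak k$ of finite rank: take $x=w\wedge v$, where $w$ is a unit vector with $(w|v)=0$. Then $A^kv$ lies in the range of $\varphi^k(x)$, and there are at most $N$ such operators. So every finite subset of $F$ lies in a finite-dimensional $A$-invariant real subspace of $F$.

An orthogonal map of a finite-dimensional real space is a direct sum of plane rotations, at most one block $(1)$ and at most one block $(-1)$. Here two equal blocks $(\pm1)$ count as a rotation by $0$ or $\pi$. Since rotations do not occur in $F$, the lemma follows. ∎

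For a bounded real family $(\theta_j)_{j\in J}$, the block-diagonal operator
$$
X=\sum_{j\in J}\theta_jI_j
$$
is bounded, skew and $\mathbb K$-linear, and it vanishes on $F$. By (b), it commutes with every bounded operator that commutes with $\mathfrak t_0$, and in particular with $A$.

**Proposition 3.** *The $\theta_j$ can be chosen so that, for $B=e^{-X}A$, the automorphism $\psi=\operatorname{Ad}B$ is the identity or standard.*

*Proof.* Suppose first that $A$ is $\mathbb K$-linear. If $\dim_{\mathbb R}F=1$, we may assume $A|_F=1$, after replacing $A$ by $-A$. By Lemma 1 we can choose $|\theta_j|\le\pi$ with
$$
A|_{V_j}=e^{\theta_jI_j}.
$$
Then $B=1$ on $F^\perp$ and $B=A$ on $F$. By Lemma 2, either $B=1$, or $\dim_{\mathbb R}F=2$ and $B$ is the reflection in a real hyperplane. In the latter case the $(-1)$-eigenspace of $B$ is a $\mathbb K$-subspace of real dimension one, so $\mathbb K=\mathbb R$.

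Now suppose that $A$ is antiunitary. Put $\delta=-1$ if $F=0$, and $\delta=1$ otherwise. The operator $\delta A^2$ is $\mathbb C$-linear, so by Lemma 1 we can choose $|\theta_j|\le\pi/2$ with
$$
\delta A^2|_{V_j}=e^{2\theta_jI_j}.
$$
Then $B$ is antiunitary, and $B^2=e^{-2X}A^2$ equals $\delta$ on $F^\perp$. If $F\ne0$, then also $B^2=A^2=1=\delta$ on $F$, by Lemma 2. Thus $B^2=\delta$. ∎

## 4. Proof of the theorem

Take $X$ and $\psi$ from Proposition 3, and put
$$
\phi_t=\operatorname{Ad}e^{tX}=e^{t\operatorname{ad}X}.
$$
These are isometric automorphisms of $\mathfrak k$. They depend smoothly on $t$ because $\operatorname{ad}X$ is bounded on $\mathfrak k$. Since $X$ commutes with $A$, they commute with $\varphi$ and $\psi$. By construction, $\varphi=\phi_1\psi$.

**The Cartan subalgebra.** Let $\mathfrak z$ be the centraliser of $\mathfrak t_0$ in $\mathfrak k$. The operator $X$ commutes with $\mathfrak z$, so every $\phi_t$ fixes $\mathfrak z$ pointwise. Hence $\varphi$ and $\psi$ agree on $\mathfrak z$, and (c) gives
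$$
\mathfrak z^\psi=\mathfrak z^\varphi=\mathfrak t_0 .
$$
So $\mathfrak t_0$ is maximal abelian in $\mathfrak k^\psi$. Let $\mathfrak t$ be a maximal abelian subalgebra of $\mathfrak k$ containing $\mathfrak t_0$. Then $\mathfrak t\subseteq\mathfrak z$, and therefore $\mathfrak t^\varphi=\mathfrak t^\psi=\mathfrak t_0$.

**The functional.** By (c), each $I_k$ lies in $\mathfrak t_0$. We have $\epsilon_j(I_j)=i$ and $\epsilon_j(I_k)=0$ for $j\ne k$. The $\epsilon_j^\sharp$ are therefore linearly independent, and we can choose $\mu\in i\mathfrak t_0^*$ with
$$
\mu(\epsilon_j^\sharp)=-\theta_j/2\pi\qquad(j\in J).
$$
Then $X$ acts on every $H^\beta$, including $H^0$, by the scalar $-2\pi i\mu(\beta^\sharp)$. An element $x\in\mathfrak k_{\mathbb C}^\alpha$ maps $H^\beta$ into $H^{\beta+\alpha}$, so $[X,x]=-2\pi i\mu(\alpha^\sharp)x$. Thus $\overline D_\mu=-\frac1{2\pi}\operatorname{ad}X$ is bounded, and
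$$
\phi_{t/2\pi}=e^{-t\overline D_\mu}.\tag{1}
$$

**Proof of (i).** Put $(\Phi\xi)(t)=\phi_{t/2\pi}(\xi(t))$. For $\xi\in\mathcal L_\varphi$ we have
$$
(\Phi\xi)(t+2\pi)=\phi_{t/2\pi}\,\phi_1\varphi^{-1}\xi(t)=\psi^{-1}(\Phi\xi)(t).
$$
So $\Phi$ maps $\mathcal L_\varphi$ to $\mathcal L_\psi$, and the same computation shows that $\phi_{-t/2\pi}$ gives an inverse. By (1),
$$
\Phi(e^{irt}x)=e^{i(r-\mu(\alpha^\sharp))t}x\qquad\text{for }x\in\mathfrak k^\alpha_{\mathbb C}.\tag{2}
$$
In particular, $\Phi$ also matches the subalgebras used for unbounded $\nu$.

The map $\Phi$ preserves brackets and scalar products, and it fixes $\mathfrak t_0$ pointwise. By (1), it commutes with $\overline D_\nu$ and satisfies $(\Phi\xi)'=\Phi(\xi')-\overline D_\mu\Phi\xi$. Hence
$$
D_{\mu+\nu}\,\Phi=\Phi\,D_\nu .
$$
The bracket of an affinisation is built from the loop bracket, the scalar product and the derivation. Since $\Phi$ respects all three, (i) follows.

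**Proof of (ii).** As $\widehat\Phi$ fixes $\mathfrak t_0^e$ pointwise, the two algebras have the same roots as functionals on $\mathfrak t_0^e$, and $\widehat\Phi$ matches their root spaces. Only the labels change.

By (2), a root vector $e^{int/N}x$ with label $(\alpha,n)$ is sent to $e^{imt/N_\psi}x$, where $m=N_\psi\big(n/N-\mu(\alpha^\sharp)\big)$. This loop lies in $(\mathcal L_\psi)_{\mathbb C}$, so it is $2\pi N_\psi$-periodic and $m\in\mathbb Z$. Its label is $(\alpha,m)$. Since $\alpha$ is unchanged, compactness and the bilinear form are preserved.

**Proof of (iii).** The isomorphism $\widehat\Phi$ sends the coroot of a compact root $a$ in the first algebra to the coroot of $a$ in the second. It also fixes this coroot, which lies in $i\mathfrak t_0^e$. So the two Weyl groups have the same generators. ∎

## 5. Complement: reading off the type

The theorem is now proved. We add that $\mathfrak t_0$ is the usual diagonal Cartan subalgebra of the standard model, and that the type is determined by $\mathbb K$, the linearity of $A$, and $\dim F$. For $\mathbb K\ne\mathbb R$, write $\mathbf i\in\mathbb C\subseteq\mathbb K$ for the imaginary unit of the scalars.

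**Proposition 4.** *The algebra $\mathfrak t_0$ is the closed span of the $I_j$. After changing the signs of some $I_j$, each $V_j$ has an orthonormal $\mathbb K$-basis $\{e_j\}$ or $\{e_j,f_j\}$ as in the table.*

| $\mathbb K$ and $A$ | $\dim_{\mathbb K}F$ | $I_j$ | $B$ | type |
|---|---|---|---|---|
| $\mathbb C$, linear | 0 | $e_j\mapsto e_j\mathbf i$ | $1$ | $A_J^{(1)}$ |
| $\mathbb H$ | 0 | $e_j\mapsto e_j\mathbf i$ | $1$ | $C_J^{(1)}$ |
| $\mathbb R$ | 0 | $e_j\mapsto f_j\mapsto-e_j$ | $1$ | $D_J^{(1)}$ |
| $\mathbb R$ | 1 | $e_j\mapsto f_j\mapsto-e_j$ | $1$ | $B_J^{(1)}$ |
| $\mathbb R$ | 2 | $e_j\mapsto f_j\mapsto-e_j$ | reflection along a vector of $F$ | $B_J^{(2)}$ |
| $\mathbb C$, antilinear | 0 | $e_j\mapsto e_j\mathbf i,\ f_j\mapsto-f_j\mathbf i$ | $e_j\mapsto f_j\mapsto-e_j$ | $C_J^{(2)}$ |
| $\mathbb C$, antilinear | 1 | $e_j\mapsto e_j\mathbf i,\ f_j\mapsto-f_j\mathbf i$ | $e_j\leftrightarrow f_j$; fixes a unit vector of $F$ | $BC_J^{(2)}$ |

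The rows are the seven standard models of [N, Examples 2.4 and 2.8–2.10].

*Proof.* The algebra $\mathfrak t_0$ is closed by maximality and contains the $I_j$. By (a), it is their closed span. The entries concerning $F$ follow from Lemma 2 and the proof of Proposition 3.

Let $W\ne0$ be a $\mathbb K$-subspace of $V_j$ invariant under $I_j$ and $B$. It is then invariant under $A=e^XB$. By Lemma 1, the orthogonal projection onto $W$ is a nonzero idempotent of the field $\mathbb R+\mathbb RI_j$. Hence $W=V_j$.

If $\mathbb K=\mathbb R$, take any unit vector $e_j\in V_j$ and put $f_j=I_je_j$. Otherwise, take a unit eigenvector $e_j\in V_j$ of the $\mathbb C$-linear map $I_j$. We may assume $I_je_j=e_j\mathbf i$, since changing the signs of $\epsilon_j$, $I_j$ and $\theta_j$ together alters neither $X$ nor $\mu$. If $A$ is antilinear, also put $f_j=Be_j$. Then $Bf_j=\delta e_j$ and $I_jf_j=-f_j\mathbf i$, so $(e_j|f_j)=0$. In every case the chosen vectors span a $\mathbb K$-subspace invariant under $I_j$ and $B$, which must be $V_j$. ∎

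In every row, the skew $\mathbb K$-linear operators on $V_j$ that commute with $I_j$ commute with one another. So do the skew operators on $F$. Hence $\mathfrak z$ is abelian and $\mathfrak t=\mathfrak z$. In particular, $\mathfrak t$ is uniquely determined by $\mathfrak t_0$ and is invariant under $\varphi$ and $\psi$.

**Example.** Let $\mathbb K=\mathbb R$, and let $A$ be an involution whose eigenspaces $H_+$ and $H_-$ are both infinite-dimensional. Then $\mathfrak k^\varphi=\mathfrak u_2(H_+)\oplus\mathfrak u_2(H_-)$. Each summand has maximal abelian subalgebras with common kernel of dimension $0$ and of dimension $1$. So $\dim F=0,1,2$ all occur for this one $\varphi$, giving the types $D_J^{(1)}$, $B_J^{(1)}$ and $B_J^{(2)}$. These choices of $\mathfrak t_0$ are pairwise non-conjugate, and the theorem applies to each of them.
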